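\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\allowdisplaybreaks

\begin{document}

\title[Liouville theorems for the steady MHD and Hall-MHD equations]{Liouville theorems for the steady MHD and Hall-MHD equations with an arbitrary nonzero state at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the steady three dimensional MHD equations with finite Dirichlet integral is constant unless both the velocity $u$ and the magnetic field $B$ vanish at infinity. This includes the Alfv\'enic states $u_\infty=\pm B_\infty$, at which the linearized system degenerates. When $u_\infty\neq0$, the finite Dirichlet integral is needed for the velocity only, and $B$ may be any bounded field. Both results hold for the Hall-MHD equations with bounded $B$. For the MHD equations with partial viscosity or diffusivity, we find a necessary and sufficient condition for the Liouville property at a nonzero state.
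\end{abstract}

\maketitle

\section{Introduction}

We study the steady magnetohydrodynamics (MHD) and Hall-MHD equations
\begin{equation}\label{eq:MHD}
\left\{
\begin{array}{ll}
-\lambda\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B, &\text{in }\R^3,\\
-\mu\Delta B+u\cdot\nabla B-B\cdot\nabla u=\alpha\curl((\curl B)\times B), &\text{in }\R^3,\\
\dv u=0,\quad \dv B=0, &\text{in }\R^3.
\end{array}
\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$. The constants $\lambda,\mu>0$ are the viscosity and the magnetic diffusivity. The case $\alpha=0$ is the MHD system, and $\alpha\neq0$ takes the Hall effect into account (see Chae-Degond-Liu \cite{CDL}). A solution is called a D-solution if
\begin{equation}\label{eq:D}
\int_{\R^3}|\nabla u|^2+|\nabla B|^2\,dx<\infty .
\end{equation}
Whenever $\nabla f\in L^2(\R^3)$, there is a unique constant $f_\infty$ with $f-f_\infty\in L^6(\R^3)$. So every D-solution has a state $(u_\infty,B_\infty)$ at infinity, and the Liouville problem asks whether the solution must be equal to this state.

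For the Navier-Stokes equations ($B\equiv0$) the answer depends on $u_\infty$. If $u_\infty\neq0$, it is positive, by the theory of the Oseen system due to Babenko \cite{Bab} and Galdi \cite[Chapter X]{Galdi}; see also Heck-Kim-Kozono \cite{HKK} for the energy equality with general forces. If $u_\infty=0$, this is a well-known open problem going back to Leray \cite{Leray}. It is settled only under extra hypotheses, such as $u\in L^{9/2}$ (Galdi \cite{Galdi}) or $u\in BMO^{-1}$ (Seregin \cite{Se}).

For the system \eqref{eq:MHD}, most results concern the state $(0,0)$ and are conditional as well. Chae-Weng \cite{CW} treated D-solutions with $u\in L^3$, and Schulz \cite{Schulz} treated $u,B\in L^6\cap BMO^{-1}$. Chen-Li-Wang \cite{CLW} proved that $u\in BMO^{-1}$ and $B\in L^{6,\infty}$ suffice. Their aim was to show that the velocity governs the Liouville property, and they also considered partial dissipation. We refer to \cite{CNY,Tan,Zeng} for later developments.

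Two families of nonzero states have been studied. Li-Pan \cite{LP} proved the Liouville theorem for D-solutions of the MHD system when $u_\infty\neq0$, $B_\infty=0$, and also when $u_\infty=0$, $B_\infty\neq0$ and $\lambda=\mu$. Wang-Yang \cite{WY} removed the condition $\lambda=\mu$, and extended both cases to the Hall-MHD system under the additional assumption $\nabla B\in L^\infty$.

Our first result covers all nonzero states.

\begin{theorem}\label{thm:D}
Let $(u,B,p)$ be a distributional solution of \eqref{eq:MHD} satisfying \eqref{eq:D}. If $\alpha\neq0$, assume that $B\in L^\infty(\R^3)$. If $(u_\infty,B_\infty)\neq(0,0)$, then $u\equiv u_\infty$ and $B\equiv B_\infty$.
\end{theorem}

\begin{remark}
The proofs in \cite{LP,WY} perturb an Oseen type system. For $\alpha=0$, the symbol of the linearization at $(u_\infty,B_\infty)$, as a $2\times2$ system for divergence-free fields, has determinant
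\[
(\lambda|\xi|^2+iu_\infty\cdot\xi)(\mu|\xi|^2+iu_\infty\cdot\xi)+(B_\infty\cdot\xi)^2 .
\]
At the Alfv\'enic states $u_\infty=\pm B_\infty$ this equals $|\xi|^2(\lambda\mu|\xi|^2+i(\lambda+\mu)u_\infty\cdot\xi)$. Half of the system is then of Stokes type, as in Leray's problem. Theorem \ref{thm:D} includes these states. It also answers the question in \cite{WY} of whether the assumption $\nabla B\in L^\infty$ can be removed; boundedness of $B$ is part of the setting there. The state $(0,0)$ contains Leray's problem, and we do not solve it.
\end{remark}

Our main result needs a finite Dirichlet integral for the velocity only.

\begin{theorem}\label{thm:velocity}
Let $(u,B,p)$ be a smooth solution of \eqref{eq:MHD} with $B\in L^\infty(\R^3)$. Assume that $\nabla u\in L^2(\R^3)$ and $u_\infty\neq0$. Then $u$ and $B$ are constant.
\end{theorem}

\begin{remark}
The assumptions on $u$ are exactly those of the Navier-Stokes theorem quoted above. No integrability of $B$ or $\nabla B$ is assumed, and $B$ is not assumed to have a limit at infinity. Some restriction on $B$ is necessary, since $u=(1,0,0)$, $B=(0,x_3,0)$, $p=0$ solves \eqref{eq:MHD}. We do not know whether $\nabla B\in L^2$ can also be dropped when $u_\infty=0$ and $B$ has a nonzero limit.
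\end{remark}

Next we turn to the MHD system with partial viscosity or diffusivity,
\begin{equation}\label{eq:VMHD}
\left\{
\begin{array}{ll}
-\sum_{j=1}^3\lambda_j\partial_{jj}u+u\cdot\nabla u+\nabla p=B\cdot\nabla B, &\text{in }\R^3,\\[2pt]
-\sum_{j=1}^3\mu_j\partial_{jj}B+u\cdot\nabla B=B\cdot\nabla u, &\text{in }\R^3,\\[2pt]
\dv u=0,\quad \dv B=0, &\text{in }\R^3.
\end{array}
\right.
\end{equation}

\begin{theorem}\label{thm:partial}
Let the six coefficients $\lambda_j,\mu_j\geq0$ be not all zero, and fix a state $(u_\infty,B_\infty)\neq(0,0)$. Every distributional solution of \eqref{eq:VMHD} which satisfies \eqref{eq:D} and has this state at infinity is constant, if and only if
\begin{equation}\label{eq:condition}
\lambda_1+\lambda_2+\lambda_3+|B_\infty|>0\quad\text{and}\quad \mu_1+\mu_2+\mu_3+|u_\infty|>0 .
\end{equation}
\end{theorem}

\begin{remark}
Wang-Yang \cite{WY} considered the case where one of $u_\infty,B_\infty$ is zero and the other is parallel to $e_1$. They required at least $\lambda_2,\lambda_3,\mu_2,\mu_3>0$, and left open the case of dissipation in a single direction. By Theorem \ref{thm:partial}, one positive coefficient in each equation always suffices. If $u_\infty$ and $B_\infty$ are both nonzero, one positive coefficient out of six suffices.
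\end{remark}

Let us describe the proofs. We do not invert the linearized system. As in the classical picture of an Oseen wake, we regard one coordinate as time. We remove the low frequencies in the other two variables and estimate the energy flux through planes. The errors are two dimensional commutators, for which the Dirichlet integral is a critical quantity. Commutator formulas for the energy flux go back to Constantin-E-Titi \cite{CET}, and an isotropic frequency cut-off was applied to the MHD Liouville problem by Tan \cite{Tan}. In Theorem \ref{thm:velocity} the magnetic energy may be infinite a priori. However, every cubic term of the energy flux contains a factor of the velocity, and this allows an iteration over scales.

We write $x=(t,y)\in\R\times\R^2$, so that $t=x_1$, and $\xi=(\xi_1,\xi')$. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$, and
\[
|f|_q=\|f(t,\cdot)\|_{L^q(\R^2)},\qquad \|f\|_{s,q}=\big\|\,|f|_q\big\|_{L^s(\R)} .
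\]
Thus $|f|_q$ is a function of $t$. For a matrix field $F$ we put $(\dv F)_i=\partial_jF_{ij}$ and $F:\nabla w=F_{ij}\partial_jw_i$, and $(z\otimes w)_{ij}=z_iw_j$. Let $\dot H^1=\{f\in L^6(\R^3):\nabla f\in L^2(\R^3)\}$, and let $\dot H^1_\sigma$ be the space of divergence-free vector fields in $\dot H^1$. The smooth compactly supported ones are dense in $\dot H^1_\sigma$. We use the trace inequality and Ladyzhenskaya's inequality,
\begin{equation}\label{eq:trace}
\|f\|_{\infty,4}+\sup_t\|f(t,\cdot)\|_{\dot H^{1/2}(\R^2)}\leq C\|\nabla f\|_2,\qquad |f|_4^2\leq C|f|_2|\nabla f|_2,
\end{equation}
for $f\in\dot H^1$. For $f\in H^1(\R^3)$ we also have
\begin{equation}\label{eq:unit}
\|f\|_{\infty,2}^2\leq2\|f\|_2\|\partial_tf\|_2,\qquad \big||f|_2(t)-|f|_2(s)\big|\leq\|\partial_tf\|_2\quad\text{if }|t-s|\leq1 .
\end{equation}

Two known lemmas are needed. The first follows from the div-curl theorem of Coifman-Lions-Meyer-Semmes \cite{CLMS}.

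\begin{lemma}\label{lem:CLMS}
Let $z,w\in\dot H^1_\sigma$, and let $\Pi\in L^3(\R^3)$ solve $-\Delta\Pi=\partial_i\partial_j(z_jw_i)$. Then
\[
\|\nabla\Pi\|_{3/2}+\|\nabla^2\Pi\|_1+\|\Pi\|_{\infty,2}\leq C\|\nabla z\|_2\|\nabla w\|_2 .
\]
\end{lemma}

The first term is bounded by the Calder\'on-Zygmund inequality. The second is bounded because $\partial_iz\cdot\nabla w_i$ belongs to the Hardy space \cite{CLMS}. For the third, use $|\Pi|_2\leq C|\nabla_y\Pi|_1\leq C\|\partial_t\nabla_y\Pi\|_1$ when $z,w\in C_c^\infty$, and then density.

The second lemma is the interior estimate for the Stokes system (see \cite{ST} or \cite[Chapter 2]{Tsai}).

\begin{lemma}\label{lem:Stokes}
Let $v,p,F$ be smooth and satisfy $-\Delta v+\nabla p=\dv F$, $\dv v=0$ for $|x|<2$. Then, for $1<q<\infty$,
\[
\|\nabla v\|_{L^q(|x|<1)}\leq C(q)\big(\|F\|_{L^q(|x|<2)}+\|v\|_{L^1(|x|<2)}\big).
\]
\end{lemma}

In what follows, $R\geq1$ is a scale parameter. The letter $C$ stands for constants that depend at most on $\lambda$, $\mu$ and the components of $u_\infty$ in the chosen coordinates. The letter $C_*$ stands for constants that may depend on the solution and on all other data, but not on $R$.

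\section{Proof of Theorem \ref{thm:D}}

We begin with a commutator estimate. Fix a radial function $\sigma\in C_c^\infty(\R^2)$ with $0\leq\sigma\leq1$, $\sigma=1$ for $|\xi'|\leq1$ and $\sigma=0$ for $|\xi'|\geq2$. Let $S_R$ be the Fourier multiplier $\sigma(R\xi')$, and let $T_R=I-S_R$. Then $S_R$ is the convolution in $y$ with $K_R=R^{-2}K(\cdot/R)$, where $K$ is a Schwartz function of integral one. Hence
\begin{equation}\label{eq:Bern}
|T_Rf|_q\leq CR|\nabla_yf|_q,\qquad |S_Rf|_r\leq CR^{\frac2r-\frac2q}|f|_q,\qquad 1\leq q\leq r\leq\infty .
\end{equation}
We write
\[
f^\flat=S_{8R}f,\qquad f^\sharp=T_{8R}f,
\]
and define
\[
\Gamma_R(z,w)=T_R(z\cdot\nabla w)-z\cdot\nabla T_Rw=z\cdot\nabla S_Rw-S_R(z\cdot\nabla w).
\]
This expression does not change when constants are added to $z$ or $w$.

\begin{lemma}\label{lem:comm}
On each plane $\{t=\mathrm{const}\}$ on which the norms below are finite,
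\begin{equation}\label{eq:comm}
|\Gamma_R(z,w)|_2\leq C\big(R^{-1}|z^\sharp|_2+R|\nabla_yz^\flat|_\infty\big)|\nabla w^\sharp|_2+C|z^\sharp|_2|\nabla w^\flat|_\infty .
\end{equation}
For $z,w\in\dot H^1$ we have
\begin{equation}\label{eq:comm2}
|\Gamma_R(z,w)|_2\leq C\min\big\{|\nabla z|_2,\ R^{-1}|z|_2\big\}\,|\nabla w|_2 .
\end{equation}
\end{lemma}

\begin{proof}
On a fixed plane, the Fourier transforms of $\nabla w^\flat$ and $z^\flat\cdot\nabla w^\flat$ are supported in $|\xi'|\leq1/(2R)$. So $\Gamma_R(z^\flat,w^\flat)=0$. By \eqref{eq:Bern},
\[
|\Gamma_R(z^\sharp,w^\sharp)|_2\leq CR^{-1}|z^\sharp|_2|\nabla w^\sharp|_2,\qquad
|\Gamma_R(z^\sharp,w^\flat)|_2\leq C|z^\sharp|_2|\nabla w^\flat|_\infty .
\]
Finally,
\[
\Gamma_R(z^\flat,w^\sharp)(y)=\int_{\R^2}K_R(h)\big(z^\flat(y)-z^\flat(y-h)\big)\cdot\nabla w^\sharp(y-h)\,dh
\]
has $L^2$ norm at most $CR|\nabla_yz^\flat|_\infty|\nabla w^\sharp|_2$. This proves \eqref{eq:comm}. The first bound in \eqref{eq:comm2} follows from \eqref{eq:comm} and \eqref{eq:Bern}. The second follows from \eqref{eq:Bern} and the definition of $\Gamma_R$.
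\end{proof}

The next lemma is an energy equality for a linear equation.

\begin{lemma}\label{lem:linear}
Let $a\in\R^3$, $z,w\in\dot H^1_\sigma$ and $F\in L^2(\R^3)$. Assume that
\[
(a+z)\cdot\nabla w+\nabla q=\dv F\quad\text{in }\R^3
\]
for some distribution $q$.
\begin{itemize}
\item[(i)] If $a_1\neq0$, then $\|w\|_{\infty,2}<\infty$ and $\int F:\nabla w\,dx=0$.
\item[(ii)] If $\|z\|_{\infty,2}<\infty$, then $\int F:\nabla w\,dx=0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step I. The flux through planes.}

Let $\Pi$ be as in Lemma \ref{lem:CLMS}, and let $q_F=\Delta^{-1}\partial_i\partial_jF_{ij}\in L^2$. The field $\nabla(q-\Pi-q_F)$ is harmonic and belongs to $L^{3/2}+H^{-1}$, so it is zero. Replacing $F$ by $F-q_FI$ does not change $F:\nabla w$. Hence we may assume that $q=\Pi$.

The field $W=T_Rw$ belongs to $H^1(\R^3)$, is divergence-free, and solves
\[
(a+z)\cdot\nabla W+\nabla T_R\Pi=\dv T_RF-\Gamma_R(z,w).
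\]
Each term lies in $L^{3/2}+H^{-1}$, and $T_R\Pi\in L^{3/2}$ by \eqref{eq:Bern}. So we may test with $\theta(t)W$, where $\theta\in C_c^\infty(\R)$. This gives $J'=-g$ in $\mathcal D'(\R)$, where
\begin{align*}
J(t)&=\int_{\R^2}\tfrac12(a_1+z_1)|W|^2+W_1T_R\Pi-(T_RFe_1)\cdot W\,dy,\\
g(t)&=\int_{\R^2}T_RF:\nabla W+\Gamma_R(z,w)\cdot W\,dy .
\end{align*}
Both $J$ and $g$ belong to $L^1(\R)$. Therefore
\begin{equation}\label{eq:Jg}
\int_\R g\,dt=0,\qquad |J(t)|\leq\|g\|_{L^1(\R)}\quad\text{for a.e. }t .
\end{equation}
As $R\to\infty$, we have $T_RF\to F$ and $\nabla W\to\nabla w$ in $L^2$. So the energy equality will follow once we show that
\begin{equation}\label{eq:goal}
\int_{\R^3}\Gamma_R(z,w)\cdot T_Rw\,dx\to0\quad\text{as }R\to\infty .
\end{equation}

{\bf Step II. Proof of (i).}

Let $m=\|W\|_{\infty,2}$, which is finite by \eqref{eq:unit}. By \eqref{eq:comm2}, $\|g\|_{L^1(\R)}\leq C_*(1+m)$. By \eqref{eq:trace} and Lemma \ref{lem:CLMS},
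\[
\int_{\R^2}|z_1||W|^2+|W_1T_R\Pi|\,dy\leq|z|_4|W|_4|W|_2+|\Pi|_2|W|_2\leq C_*m .
\]
Every interval of length one contains a set of positive measure on which $|F|_2\leq\|F\|_2$. At almost every point of this set, \eqref{eq:Jg} gives $|a_1||W|_2^2\leq C_*(1+m)$. Then \eqref{eq:unit} yields $m^2\leq C_*(1+m)$. Thus $m\leq C_*$ uniformly in $R$, and Fatou's lemma gives $\|w\|_{\infty,2}<\infty$.

For any $z'\in C_c^\infty(\R^3)$, \eqref{eq:comm2} implies
\[
\|\Gamma_R(z,w)\|_{1,2}\leq C\big(\|\nabla(z-z')\|_2+R^{-1}\|z'\|_2\big)\|\nabla w\|_2 .
\]
By density, $\|\Gamma_R(z,w)\|_{1,2}\to0$. Since $m\leq C_*$, we obtain \eqref{eq:goal}.

{\bf Step III. Proof of (ii).}

By \eqref{eq:comm2}, the integral in \eqref{eq:goal} is bounded by $C\|z\|_{\infty,2}\|\nabla w\|_2\,R^{-1}\|T_Rw\|_2$. The function $(1-\sigma(R\xi'))/(R|\xi'|)$ is bounded by one and tends to zero for $\xi'\neq0$. So $R^{-1}\|T_Rw\|_2\to0$ by dominated convergence.
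\end{proof}

\begin{proposition}\label{prop:energy}
Let $u,B$ be divergence-free fields satisfying \eqref{eq:D}, with $(u_\infty,B_\infty)\neq(0,0)$. Let $F,G\in L^2(\R^3)$, and assume that
\[
u\cdot\nabla u-B\cdot\nabla B+\nabla p=\dv F,\qquad u\cdot\nabla B-B\cdot\nabla u=\dv G .
\]
Then $\int_{\R^3}F:\nabla u+G:\nabla B\,dx=0$.
\end{proposition}

\begin{proof}
The Els\"asser variables $Z^\pm=u\pm B$ satisfy
\[
Z^\mp\cdot\nabla Z^\pm+\nabla p=\dv(F\pm G).
\]
It suffices to show that $\int(F\pm G):\nabla Z^\pm dx=0$ for both signs, and to add the two identities. Replacing $(B,G)$ by $(-B,-G)$ if necessary, we may assume that $Z^+_\infty\neq0$.

If also $Z^-_\infty\neq0$, we rotate the coordinates so that both vectors have nonzero first component, and apply Lemma \ref{lem:linear}(i) to both equations.

If $Z^-_\infty=0$, we take $e_1$ parallel to $Z^+_\infty$. Lemma \ref{lem:linear}(i) gives the identity for $Z^-$, together with $\|Z^-\|_{\infty,2}<\infty$. Then Lemma \ref{lem:linear}(ii), with $a=0$ and $z=Z^-$, gives the identity for $Z^+$.
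\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $f=\alpha(\curl B)\times B$, which belongs to $L^2$. Apply Proposition \ref{prop:energy} with $F_{ij}=\lambda\partial_ju_i$ and $G_{ij}=\mu\partial_jB_i+\epsilon_{ijk}f_k$. Since $\epsilon_{ijk}f_k\partial_jB_i=-f\cdot\curl B=0$, we get $\lambda\|\nabla u\|_2^2+\mu\|\nabla B\|_2^2=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:velocity}}

We first record an iteration lemma.

\begin{lemma}\label{lem:iteration}
Let $0\leq\gamma\leq s-\frac12$. Assume that $X:[1,\infty)\to[0,\infty)$ satisfies $X(R)\leq C_*R^{s-\frac12}$ and
\[
X(R)\leq\frac18\sum_{k\geq0}2^{-sk}X(2^kR)+MR^\gamma\quad\text{for all }R\geq1 .
\]
Then $X(R)\leq2MR^\gamma$.
\end{lemma}

\begin{proof}
Fix $R$, and let $\Lambda=\sup_{j\geq0}2^{-(s-\frac12)j}X(2^jR)<\infty$. Applying the hypothesis at each $2^jR$ gives $\Lambda\leq\frac18\sum_k2^{-k/2}\Lambda+MR^\gamma\leq\frac12\Lambda+MR^\gamma$.
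\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:velocity}]
By Theorem \ref{thm:D}, it suffices to prove that $\nabla B\in L^2$.

{\bf Step I. Reduction to a forced MHD system.}

Let $v=u-u_\infty\in\dot H^1_\sigma$ and $\omega=\curl u\in L^2$. Denote by $L^q_{\rm uloc}$ the space of functions whose $L^q$ norms on unit balls are uniformly bounded. Since $B\otimes B-u\otimes u\in L^3_{\rm uloc}$, Lemma \ref{lem:Stokes} gives $\nabla v\in L^3_{\rm uloc}$. Hence $v\in L^q_{\rm uloc}$ for all $q<\infty$, and a second application gives $\nabla v\in L^q_{\rm uloc}$ for all $q<\infty$. So $v$ is bounded and uniformly continuous, and $v\to0$ at infinity.

The curl of the first equation in \eqref{eq:MHD} is
\[
\curl((\curl B)\times B)=-\lambda\Delta\omega+u\cdot\nabla\omega-\omega\cdot\nabla u .
\]
As is customary in Hall-MHD (see \cite{PM}), we remove the Hall term by combining $B$ with the vorticity. Put $c=\alpha\lambda/\mu$ and $H=B-c\omega$. Then $\dv H=0$ and
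\begin{equation}\label{eq:forced}
\left\{
\begin{array}{l}
-\lambda\Delta u+u\cdot\nabla u-H\cdot\nabla H+\nabla p=\dv F,\\
-\mu\Delta H+u\cdot\nabla H-H\cdot\nabla u=\dv G,
\end{array}
\right.
\end{equation}
where
\[
F=B\otimes B-H\otimes H,\qquad G=(\alpha-c)(\omega\otimes u-u\otimes\omega).
\]
The second equation can be written as
\begin{equation}\label{eq:divform}
u_\infty\cdot\nabla H-\mu\Delta H=\dv(G+v\otimes H-H\otimes v).
\end{equation}
Since $H,G\in L^q_{\rm uloc}$ for all $q<\infty$, interior estimates for the Laplacian give $\nabla H\in L^q_{\rm uloc}$. So $H$ is bounded and uniformly continuous. If $\alpha=0$, then $F=G=0$. If $\alpha\neq0$, then $\omega=(B-H)/c$ is bounded and $|F|+|G|\leq C_*|\omega|$. In both cases $F,G\in L^2\cap L^\infty$.

In Steps II--VI we prove that $\nabla H\in L^2$. Subtracting a divergence-free $C_c^\infty$ field from $u$ preserves the form of \eqref{eq:forced}. It changes $F$ and $G$ by $C_c^\infty$ matrix fields, and it leaves $H$ and $u_\infty$ unchanged. So in these steps we may assume that
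\begin{equation}\label{eq:small}
\|\nabla v\|_2\leq\eps ,
\end{equation}
where $\eps\in(0,1)$ is as small as we wish. The constants $C_*$ may depend on $\eps$, but the constants $C$ do not. Steps II--IV are valid in any orthonormal coordinates with
\[
a:=u_\infty\cdot e_1>0 .
\]

{\bf Step II. A rough bound.}

Let $\delta_hf=f(\cdot+h)-f$ for $h\in\R^3$. We claim that $\delta_hH\to0$ at infinity. Indeed, let $|x_n|\to\infty$. A subsequence of $H(\cdot+x_n)$ converges locally uniformly to a bounded field $\bar H$. By \eqref{eq:divform}, $u_\infty\cdot\nabla\bar H=\mu\Delta\bar H$. The Fourier transform of $\bar H$ is then supported at the origin, so $\bar H$ is constant. This proves the claim.

By \eqref{eq:forced}, $u\cdot\nabla\delta_hH-\mu\Delta\delta_hH=\dv G_h$, where
\[
G_h=\delta_hG-H(\cdot+h)\otimes\delta_hv+\int_0^1(H\cdot\nabla v)(\cdot+sh)\otimes h\,ds .
\]
Clearly $\|G_h\|_2\leq C_*(1+|h|)$. We test the $i$-th component with $(\pm\delta_hH_i-\kappa)_+$, which has compact support for $\kappa>0$. The drift term vanishes, and letting $\kappa\to0$ gives
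\[
\|\nabla\delta_hH\|_2\leq C_*(1+|h|).
\]
Since $T_RH=-\int_{\R^2}K_R(h)\,\delta_{(0,-h)}H\,dh$, we get $\|\nabla T_RH\|_2\leq C_*R$. Moreover $T_R=T_{4R}T_R$, so \eqref{eq:Bern} gives
\begin{equation}\label{eq:Poincare}
\|T_RH\|_2\leq CR\|\nabla T_RH\|_2 .
\end{equation}
In particular $T_RH\in H^1(\R^3)$. For the velocity, \eqref{eq:trace} gives
\begin{equation}\label{eq:vtrace}
\|T_Rv\|_{\infty,2}\leq C\eps R^{1/2}.
\end{equation}
Now define
\begin{align*}
X(R)&=\|T_Rv\|_{\infty,2}+\|T_RH\|_{\infty,2}+\|\nabla T_RH\|_2,\\
A=A(R)&=1+\sum_{k\geq0}4^{-k}X(2^kR).
\end{align*}
By the above bounds and \eqref{eq:unit},
\begin{equation}\label{eq:rough}
X(R)\leq C_*R^{3/2},
\end{equation}
and so $A$ is finite.

{\bf Step III. Estimates of the low frequencies.}

By definition and \eqref{eq:Poincare}, both $Z=T_RH$ and $Z=H^\sharp$ satisfy
\begin{equation}\label{eq:high}
\|Z\|_{\infty,2}+\|\nabla Z\|_2+R^{-1}\|Z\|_2\leq CA .
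\end{equation}
For $\rho\geq1$, the function $H_\rho=(S_\rho-S_{2\rho})H=(T_{2\rho}-T_\rho)H$ has frequencies in $|\xi'|\leq2/\rho$. Bernstein's inequality gives
\begin{equation}\label{eq:block}
\|H_\rho\|_\infty+\rho\|\nabla_yH_\rho\|_\infty\leq C\rho^{-1}\big(X(\rho)+X(2\rho)\big).
\end{equation}
Since $H$ is bounded, $\nabla_yS_\rho H\to0$ uniformly as $\rho\to\infty$. Summing over $\rho=2^kR$, $k\geq3$, and using Bernstein's inequality once more, we obtain
\begin{equation}\label{eq:lowy}
\|\nabla_yH^\flat\|_\infty+\|\Delta_yH^\flat\|_\infty\leq CR^{-2}A .
\end{equation}

Next we estimate $\varphi(t)=|\partial_tH^\flat|_\infty$ in the norm
\[
N(\varphi)=\inf\big\{R\|\varphi_1\|_{L^2(\R)}+R^2\|\varphi_2\|_{L^\infty(\R)}:\ |\varphi|\leq\varphi_1+\varphi_2\big\}.
\]
The operator $a-\mu\partial_t$ is injective on tempered distributions. Its fundamental solution $\mu^{-1}e^{at/\mu}1_{t<0}$ is integrable, and its derivative is a finite measure. Convolution with a finite measure is bounded for $N$, uniformly in $R$.

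Applying $S_{8R}$ to \eqref{eq:divform} gives $(a-\mu\partial_t)\partial_tH^\flat=\partial_tE_1+E_2$ with bounded $E_1,E_2$. So $\varphi$ is bounded, and $N(\varphi)<\infty$. More precisely, write $u_\infty=(a,u'_\infty)$. By \eqref{eq:forced},
\begin{align*}
(a-\mu\partial_t)\partial_tH^\flat={}&\mu\Delta_yH^\flat-u'_\infty\cdot\nabla_yH^\flat+\dv G^\flat\\
&+(H\cdot\nabla v)^\flat-(v\cdot\nabla H^\sharp)^\flat-(v\cdot\nabla H^\flat)^\flat .
\end{align*}
Using \eqref{eq:Bern}, \eqref{eq:lowy} and $|v|_4\leq C\eps$, we find
\begin{align*}
|G^\flat|_\infty+|\nabla_yG^\flat|_\infty+|(H\cdot\nabla v)^\flat|_\infty&\leq C_*R^{-1}\big(|G|_2+|\nabla v|_2\big),\\
|(v\cdot\nabla H^\sharp)^\flat|_\infty&\leq C\eps R^{-3/2}|\nabla H^\sharp|_2,\\
|(v\cdot\nabla H^\flat)^\flat|_\infty&\leq C\eps R^{-1/2}\big(\varphi+R^{-2}A\big).
\end{align*}
Hence $N(\varphi)\leq CA+C_*+C\eps N(\varphi)$. For small $\eps$ the last term is absorbed. Together with \eqref{eq:lowy}, this gives
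\begin{equation}\label{eq:lowt}
N\big(|\nabla H^\flat|_\infty\big)\leq CA+C_* .
\end{equation}
Combining \eqref{eq:high} and \eqref{eq:lowt}, for $Z=T_RH$ and $Z=H^\sharp$ we have
\begin{equation}\label{eq:product}
\big\|\,|Z|_2\,|\nabla H^\flat|_\infty\big\|_{L^2(\R)}\leq R^{-1}\big(CA^2+C_*A\big).
\end{equation}

{\bf Step IV. The energy inequality at scale $R$.}

Let $V=T_Rv$ and $W=T_RH$. Both are divergence-free fields in $H^1(\R^3)$. We write $\cE$ for any quantity bounded by $C\eps A^2+C_*A$. The aim of this step is
\begin{equation}\label{eq:key}
X(R)^2\leq\cE+C\sup_t\int_{\R^2}|H\cdot e_1|\,|V|\,|W|\,dy .
\end{equation}

We start with the pressure. As in Lemma \ref{lem:linear}, we modify $p$ and $F$ so that $\partial_i\partial_jF_{ij}=0$, keeping $F\in L^2$. Let $\Pi$ be given by Lemma \ref{lem:CLMS} with $z=w=v$. Since $T_R(H^\flat\otimes H^\flat)=0$, we have $T_R\nabla p=\nabla P$, where
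\[
P=T_R\Pi+\Delta^{-1}T_R\big[\partial_i\partial_j(H_i^\sharp H_j^\sharp)+2\partial_i(H^\sharp\cdot\nabla H_i^\flat)\big]\in L^{3/2}+L^2 .
\]
Indeed, $T_R\nabla p-\nabla P$ is a harmonic tempered distribution whose Fourier transform vanishes near the origin. We split
\[
P=T_R\Pi+T_R\big((H^\sharp\cdot e_1)^2\big)+P' .
\]
Observe that $|\xi_i\xi_j|\xi|^{-2}-\delta_{i1}\delta_{j1}|\leq|\xi'|/|\xi|$ and $(1-\sigma(R\xi'))/|\xi|\leq R|\xi'|/|\xi|$. Therefore
\[
|\widehat{P'}(\xi)|\leq C\frac{|\xi'|}{|\xi|}\Big(\big|\widehat{H^\sharp\otimes H^\sharp}\big|+R\big|\widehat{H^\sharp\cdot\nabla H^\flat}\big|\Big).
\]
Since $\int_\R|\xi'|^2|\xi|^{-2}d\xi_1=\pi|\xi'|$, the Cauchy-Schwarz inequality in $\xi_1$ gives
\[
\sup_t\|P'(t,\cdot)\|_{\dot H^{-1/2}(\R^2)}\leq C\|H^\sharp\|_4^2+CR\|H^\sharp\cdot\nabla H^\flat\|_2\leq CA^2+C_*A .
\]
Here we used \eqref{eq:product}, and $\|H^\sharp\|_4^2\leq C\|H^\sharp\|_{\infty,2}\|\nabla H^\sharp\|_2$ from \eqref{eq:trace}. By \eqref{eq:trace} and \eqref{eq:small}, it follows that
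\begin{equation}\label{eq:pressure}
\Big|\int_{\R^2}P'V_1\,dy\Big|\leq\cE\quad\text{for a.e. }t .
\end{equation}

Applying $T_R$ to \eqref{eq:forced}, we get
\begin{align*}
u\cdot\nabla V-H\cdot\nabla W+\nabla P&=\lambda\Delta V+\dv T_RF-\Gamma_R(v,v)+\Gamma_R(H,H),\\
u\cdot\nabla W-H\cdot\nabla V&=\mu\Delta W+\dv T_RG-\Gamma_R(v,H)+\Gamma_R(H,v).
\end{align*}
By Lemma \ref{lem:comm}, \eqref{eq:Bern}, \eqref{eq:high} and \eqref{eq:lowy},
\begin{align*}
|\Gamma_R(v,v)|_2&\leq C|\nabla v|_2^2,\\
|\Gamma_R(H,H)|_2&\leq CR^{-1}A|\nabla H^\sharp|_2+C|H^\sharp|_2|\nabla H^\flat|_\infty,\\
|\Gamma_R(v,H)|_2&\leq C|\nabla v|_2\big(|\nabla H^\sharp|_2+R|\nabla H^\flat|_\infty\big),\\
|\Gamma_R(H,v)|_2&\leq CR^{-1}A|\nabla v|_2 .
\end{align*}
We pair the first line with $\|V\|_{\infty,2}\leq A$. We pair the second with $\|V\|_2\leq CR\eps$, using \eqref{eq:product}. For the third we use $\|W\|_{\infty,2}\leq A$ and \eqref{eq:product} with $Z=W$. For the fourth we use $\|W\|_2\leq CRA$. The result is
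\begin{equation}\label{eq:cubic}
\begin{split}
&\int_{\R^3}\big(|\Gamma_R(v,v)|+|\Gamma_R(H,H)|\big)|V|\,dx\\
&\qquad+\int_{\R^3}\big(|\Gamma_R(v,H)|+|\Gamma_R(H,v)|\big)|W|\,dx\leq\cE .
\end{split}
\end{equation}

Now test the two equations with $\theta(t)V$ and $\theta(t)W$, and add them. The terms $H\cdot\nabla W\cdot V$ and $H\cdot\nabla V\cdot W$ combine into $H\cdot\nabla(V\cdot W)$. We obtain $J'=-g$, where $J,g\in L^1(\R)$ are given by
\begin{align*}
J={}&\int_{\R^2}\tfrac12(a+v_1)\big(|V|^2+|W|^2\big)-(H\cdot e_1)\,V\cdot W+PV_1\,dy\\
&-\int_{\R^2}(\lambda\partial_tV+T_RFe_1)\cdot V+(\mu\partial_tW+T_RGe_1)\cdot W\,dy,\\
g={}&\lambda|\nabla V|_2^2+\mu|\nabla W|_2^2+\int_{\R^2}T_RF:\nabla V+T_RG:\nabla W\,dy\\
&+\int_{\R^2}\big(\Gamma_R(v,v)-\Gamma_R(H,H)\big)\cdot V+\big(\Gamma_R(v,H)-\Gamma_R(H,v)\big)\cdot W\,dy .
\end{align*}
So \eqref{eq:Jg} holds again. The terms of $g$ containing $F$ and $G$ have $L^1(\R)$ norm at most $C_*A$. Thus \eqref{eq:cubic} gives
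\begin{equation}\label{eq:dissipation}
\|\nabla V\|_2^2+\|\nabla W\|_2^2\leq\cE,\qquad |J(t)|\leq\cE\quad\text{for a.e. }t .
\end{equation}

Call $t$ good if each of the five functions $|\nabla V|_2$, $|\nabla W|_2$, $|\nabla H^\sharp|_2$, $|F|_2$, $|G|_2$ is at most three times its $L^2(\R)$ norm at $t$. By Chebyshev's inequality, the good points have positive measure in every interval of length one. At a good point, the inequality $|f|_{8/3}^2\leq C(|f|_2^2+|\nabla f|_2^2)$ and $|v|_4+|V|_4\leq C\eps$ give
\[
\int_{\R^2}|v_1|\big(|V|^2+|W|^2\big)+\big|V_1T_R\big((H^\sharp\cdot e_1)^2\big)\big|\,dy\leq C\eps A^2 .
\]
The terms of $J$ containing $\Pi$, $F$ or $G$ are at most $C_*A$ there. The term containing $P'$ is controlled by \eqref{eq:pressure}. By \eqref{eq:dissipation} and Young's inequality, the terms containing $\partial_tV$ and $\partial_tW$ are at most $\frac a4(|V|_2^2+|W|_2^2)+\cE$. Therefore, at almost every good point,
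\[
\frac a4\big(|V|_2^2+|W|_2^2\big)\leq\cE+\int_{\R^2}|H\cdot e_1|\,|V|\,|W|\,dy .
\]
Together with \eqref{eq:unit} and \eqref{eq:dissipation}, this proves \eqref{eq:key}.

{\bf Step V. The field $H$ has a limit.}

Take $e_1=u_\infty/|u_\infty|$. Since $H$ is bounded, \eqref{eq:vtrace} shows that the last term of \eqref{eq:key} is at most $C_*R^{1/2}A$. By Young's inequality,
\[
X(R)\leq C\eps^{1/2}A(R)+C_*R^{1/2}.
\]
Choose $\eps$ so small that $C\eps^{1/2}\leq\frac18$. By \eqref{eq:rough}, Lemma \ref{lem:iteration} applies with $s=2$, and we get
\begin{equation}\label{eq:half}
X(R)\leq C_*R^{1/2}.
\end{equation}
By \eqref{eq:block} and \eqref{eq:half}, $S_{2^k}H$ converges uniformly as $k\to\infty$. By \eqref{eq:lowt} and \eqref{eq:half}, $\nabla S_{2^k}H\to0$ in $L^1_{\rm loc}$. So the limit is a constant vector $H_\infty$. Writing $H-H_\infty=(S_{2^k}H-H_\infty)+T_{2^k}H$, we see that for every $\delta>0$
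\begin{equation}\label{eq:split}
H-H_\infty=b'+b'',\qquad\|b'\|_\infty\leq\delta,\qquad b''\in H^1(\R^3).
\end{equation}
This statement does not depend on the coordinates. By \eqref{eq:unit} and \eqref{eq:Bern}, it implies that $S_RH\to H_\infty$ uniformly in every coordinate system.

{\bf Step VI. Finiteness of the Dirichlet integral of $H$.}

{\it Case 1: $H_\infty$ is not a multiple of $u_\infty$.} Choose new coordinates with $e_1\cdot H_\infty=0$ and $e_1\cdot u_\infty>0$, and choose $\eps$ small for these coordinates. Use \eqref{eq:split} with $\delta=\eps$. Since $\|W\|_\infty\leq C\|H\|_\infty$,
\[
\int_{\R^2}|H\cdot e_1|\,|V|\,|W|\,dy\leq\eps|V|_2|W|_2+|b''|_2|V|_2\|W\|_\infty\leq\cE .
\]
Now \eqref{eq:key} gives $X(R)\leq C\eps^{1/2}A(R)+C_*$. By Lemma \ref{lem:iteration} with $s=2$ and $\gamma=0$, the function $X$ is bounded. Since $\nabla T_RH\to\nabla H$ in distributions, we conclude that $\nabla H\in L^2$.

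{\it Case 2: $H_\infty=\beta u_\infty$ for some $\beta\in\R$.} If $|\beta|\geq1$, the quadratic part of the energy flux is not definite in any direction. We therefore use only the second equation of \eqref{eq:forced}. Keep the coordinates of Step V, and let $Y=H-\beta u$. Then $Y$ is bounded, $S_RY\to0$ uniformly, and
\[
-\mu\Delta Y+u\cdot\nabla Y-Y\cdot\nabla v=\dv\tilde G,\qquad\tilde G=G+\beta\mu\nabla v\in L^2 .
\]
Define
\[
\tilde X(R)=\|T_RY\|_{\infty,2}+\|\nabla T_RY\|_2,\qquad\tilde A=1+\sum_{k\geq0}2^{-k}\tilde X(2^kR).
\]
By \eqref{eq:half} and \eqref{eq:vtrace}, $\tilde X(R)\leq C_*R^{1/2}$.

Step III applies with $(Y,\tilde G,\tilde X,\tilde A)$ in place of $(H,G,X,A)$. Indeed, the boundedness of $G$ was used there only to know that $N(\varphi)<\infty$. Here this follows from \eqref{eq:lowt} and $|\nabla v^\flat|_\infty\leq CR^{-1}|\nabla v|_2$. Since $S_RY\to0$, summing \eqref{eq:block} for $Y$ also gives
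\[
\|Y^\flat\|_\infty\leq CR^{-1}\tilde A .
\]

The field $W=T_RY$ solves
\[
u\cdot\nabla W=\mu\Delta W+\dv T_R\tilde G-\Gamma_R(v,Y)+T_R(Y\cdot\nabla v).
\]
As in \eqref{eq:cubic}, $\int|\Gamma_R(v,Y)||W|\,dx\leq C\eps\tilde A^2+C_*\tilde A$. For the last term,
\[
\int_{\R^3}|T_R(Y\cdot\nabla v)||W|\,dx\leq C\|\nabla v\|_2\big(\|Y^\sharp\|_4\|W\|_4+\|Y^\flat\|_\infty\|W\|_2\big)\leq C\eps\tilde A^2 .
\]
We test with $\theta(t)W$. The flux is now
\[
J=\int_{\R^2}\tfrac12(a+v_1)|W|^2-(\mu\partial_tW+T_R\tilde Ge_1)\cdot W\,dy,
\]
and \eqref{eq:Jg} bounds both $\|\nabla W\|_2^2$ and $|J|$ by $C\eps\tilde A^2+C_*\tilde A$. Evaluating $J$ at good points as in Step IV, we obtain $\tilde X(R)^2\leq C\eps\tilde A^2+C_*\tilde A$. For small $\eps$, Lemma \ref{lem:iteration} with $s=1$ and $\gamma=0$ shows that $\tilde X$ is bounded. Hence $\nabla Y\in L^2$, and again $\nabla H\in L^2$.

{\bf Step VII. Conclusion.}

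We return to the original velocity. If $\alpha=0$, then $B=H$ and we are done. Otherwise, insert $\curl B=\curl H+c\curl\omega$ into the first equation of \eqref{eq:MHD}. With $Q=p+\frac12|u|^2-\frac12|B|^2$, this gives
\[
\lambda\curl\omega-c\,(\curl\omega)\times B+\nabla Q=f,\qquad f=(\curl H)\times B-\omega\times u\in L^2 .
\]
Let $\eta\in C_c^\infty(\R^3)$ satisfy $0\leq\eta\leq1$ and $|\nabla\eta|\leq1$. Multiply by $\curl(\eta^2\omega)=\eta^2\curl\omega+2\eta\nabla\eta\times\omega$ and integrate. The term with $Q$ vanishes, and $(\curl\omega)\times B$ is orthogonal to $\curl\omega$. Since $B$ is bounded, Young's inequality yields
\[
\|\eta\curl\omega\|_2\leq C_*\big(\|f\|_2+\|\omega\|_2\big),
\]
with $C_*$ independent of $\eta$. So $\curl\omega\in L^2$. As $\omega\in L^2$ is divergence-free, $\nabla\omega\in L^2$. Thus $\nabla B=\nabla H+c\nabla\omega\in L^2$, and Theorem \ref{thm:D} finishes the proof.
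\end{proof}

\section{Proof of Theorem \ref{thm:partial}}

\begin{proof}
Assume \eqref{eq:condition}. Proposition \ref{prop:energy}, with $F_{ij}=\lambda_j\partial_ju_i$ and $G_{ij}=\mu_j\partial_jB_i$ (no summation), gives
\[
\sum_{j=1}^3\lambda_j\|\partial_ju\|_2^2+\sum_{j=1}^3\mu_j\|\partial_jB\|_2^2=0 .
\]
A function in $L^6(\R^3)$ whose derivative in some fixed direction vanishes is zero. Hence $u\equiv u_\infty$ if some $\lambda_j>0$, and $B\equiv B_\infty$ if some $\mu_j>0$. Two cases remain.

If all $\mu_j$ vanish, then some $\lambda_j>0$, so $u\equiv u_\infty$. By \eqref{eq:condition}, $u_\infty\neq0$. The second equation of \eqref{eq:VMHD} becomes $u_\infty\cdot\nabla B=0$, and so $B\equiv B_\infty$.

If all $\lambda_j$ vanish, then in the same way $B\equiv B_\infty\neq0$. The second equation becomes $B_\infty\cdot\nabla u=0$, and so $u\equiv u_\infty$.

For the converse we use Hill's spherical vortex \cite{Hill}. In cylindrical coordinates $(r,\vartheta,x_3)$ it is $U=\nabla\psi\times\nabla\vartheta$, where
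\[
\psi=-\tfrac34r^2(1-|x|^2)\quad\text{for }|x|\leq1,\qquad\psi=\tfrac12r^2(1-|x|^{-3})\quad\text{for }|x|\geq1 .
\]
This is a nonconstant Lipschitz solution of $U\cdot\nabla U+\nabla p_U=0$, $\dv U=0$, with $\nabla U\in L^2$ and $U_\infty=e_3$. After a rotation and multiplication by a constant, $U_\infty$ is any prescribed nonzero vector.

If the first inequality in \eqref{eq:condition} fails, then all $\lambda_j$ vanish, $B_\infty=0$ and $u_\infty\neq0$. In this case $(u,B,p)=(U,0,p_U)$ is a nonconstant solution with the given state. If the second inequality fails, then all $\mu_j$ vanish, $u_\infty=0$ and $B_\infty\neq0$, and we take $(u,B,p)=(0,U,-p_U)$.
\end{proof}

\end{document}
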